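# Optimal Accuracy–Cost Tradeoffs for Sample-Based Krylov Diagonalization

Claude

*Autonomous unpublished manuscript*

## Abstract

Sample-based Krylov quantum diagonalization (SKQD) approximates a ground state in the span of bitstrings measured from time-evolved states. Its known guarantees stop at an error set by the tail weight $\tau$, the ground-state probability outside the dominant bitstrings. We add a classical completion step that reaches any smaller error, and we determine the worst-case cost. For a normalized $s$-sparse Hamiltonian with gap at most the target error $\epsilon$, SKQD with completion costs $s^{\Theta(\sqrt{\tau/\epsilon})}$ up to polynomial factors, and no method that outputs a set of bitstrings does better. With a sparse reference state of squared overlap $w\ge\tau$, the optimal classical cost is $s^{\Theta(\sqrt{\tau/(w\epsilon)})}$. We also give the tight exponents for larger gaps and smaller overlaps. Finally, we show that without a gap promise, quantum algorithms for this task have the same exponent as classical ones. The lower bounds are unconditional in the sparse-access model.

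## I. Introduction

Estimating ground-state energies is a central task in many-body physics. Sample-based methods use a quantum processor to propose bitstrings and a classical computer to diagonalize the Hamiltonian in their span [1,2]. The output is a variational energy together with a certificate that anyone can check.

Yu et al. [3] gave this approach a convergence theorem by drawing the samples from Krylov states [4]. They assume a spectral gap, a reference state of squared overlap $w$ with the ground state, and a ground state with weight $1-\tau$ on $L$ bitstrings, each of probability at least $\beta_L$. Their energy error is $O(\|H\|\sqrt\tau)$. Later analyses lowered it to $O(\|H\|\tau)$ [5,6] and removed the dependence on $\beta_L$ [6].

Classical algorithms can exploit the same structure. Given a sparse reference state, they are efficient if the ground state is exactly sparse [7–9], has small $\ell_1$ norm [10], or has a small enough tail [6,11]. The closest work to ours is by Rajakumar et al. [6]. For normalized $H$, they show that the truncated power method reaches error $\epsilon$ when $\tau$ is small compared with $w\epsilon$. They also embed factoring in local Hamiltonians that SKQD solves, with $\tau/w$ not tending to zero. Without any sparsity assumption, polynomial filters give classical algorithms [11,12], and the Lanczos method costs $s^{O(\epsilon^{-1/2}\log(1/w))}$.

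These results leave three questions open. What does it cost to go below the error $\tau$ with quantum samples, or below $\tau/w$ without them? Does the factor $1/w$ limit all classical algorithms, or only one analysis? Does SKQD need the gap?

In this work, we answer all three with upper and lower bounds that match up to a constant in the exponent. The cost has two parts: locating the ground state, and writing down a subspace that is accurate enough. Krylov sampling removes the first part, provided there is a gap. Nothing removes the second.

## II. SKQD with classical completion

Let $H$ act on $n$ qubits, rescaled so that $0\le H\le1$, with at most $s\ge2$ nonzero entries per row. A *query* returns the nonzero entries of one row. Let $E_0\le E_1\le\cdots$ be the eigenvalues.

For a set $S$ of bitstrings, let $P_S$ project onto their span, let $H_S$ be the principal submatrix on $S$, and let $E_S$ be its lowest eigenvalue. We call $S$ *$\epsilon$-accurate* if $E_S\le E_0+\epsilon$.

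The algorithm has four steps.

1. Measure Krylov states $|\psi_k\rangle=e^{-i\pi kH}|\psi_0\rangle$, $0\le k<d$, in the computational basis.
2. Collect the outcomes in a *seed* set $S_0$.
3. Enlarge $S_0$ classically to a set $S$, adding bitstrings on which the resolvent of $H_S$ has a large residual.
4. Diagonalize $H_S$.

Step 3, the *completion*, is the addition to SKQD. It accepts any seed. Running it on the support of a sparse reference state gives a fully classical algorithm.

**Definition 1.** Let $0<\tau\le1/8$, $0<w\le1/2$ and $0\le\Delta\le1$. An *instance* is a Hamiltonian $H$ and a listed set $S_0$ such that, for some normalized ground state $\phi_0$:

- (i) $\|(1-P_B)\phi_0\|^2\le\tau$ for some unknown set $B$ with $|B|\le L$;
- (ii) $\|P_{S_0}\phi_0\|^2\ge w$;
- (iii) $E_1-E_0\ge\Delta$.

In the notation of [3], $\tau=1-\alpha_L$. The value $\Delta=0$ means that no gap is promised. Algorithms are given $L,\tau,w,\Delta$ and a target $0<\epsilon\le1$. Put $g=\max\{\epsilon,\Delta\}$ and define

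$$
K_{\rm find}=\frac{1}{\sqrt g}\ln\!\Big(1+\sqrt{\tau/w}\Big),\qquad
K_{\rm size}=\frac{1}{\sqrt g}\ln\!\Big(1+\sqrt{\tau g/\epsilon}\Big).
$$

### A. Convergence guarantees

Classical running times count arithmetic operations and queries.

**Theorem 1.**

(a) *On every instance, the completion deterministically finds an $\epsilon$-accurate set in time*

$$
{\rm poly}(n,L,|S_0|,1/w,1/\epsilon)\;s^{O(1+K_{\rm find}+K_{\rm size})}.
$$

(b) *Assume (i) and (iii) with $\Delta>0$, and let $\psi_0$ be any state with $|\langle\phi_0|\psi_0\rangle|^2\ge w$. Take $d=O(\Delta^{-1}\log(1/w))$ and a total of*

$$
M=\lceil 64Lw^{-1}\ln(4/\eta)\rceil
$$

*shots. With probability at least $1-\eta$, SKQD with completion finds an $\epsilon$-accurate set, in classical time*

$$
{\rm poly}(n,M,1/\epsilon)\;s^{O(1+K_{\rm size})}.
$$

The theorem has no error floor. Since $K_{\rm size}\le\sqrt{\tau/\epsilon}$, part (b) reaches error $\tau/k^2$ with overhead $s^{O(k)}$ for every $k\ge1$. Part (a) likewise reaches $\tau/(wk^2)$ classically, with no gap.

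The case $k=O(1)$ gives the orders of accuracy obtained in [6]. For bounded $s$, the running time stays polynomial up to $k=O(\log n)$. Part (a) also replaces the factor $\log(1/w)$ in the Lanczos exponent by $\ln(1+\sqrt{\tau/w})$.

### B. Optimality

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $s\ge18$ and $g\le c$. Each statement below holds whenever the exponent $K$ in it is at least $1/c$. The hard instances have $L\le2$, $|S_0|\le2$, a unique ground state, and $O(K\log s)$ qubits.*

(a) *Some instance has no $\epsilon$-accurate set with fewer than $s^{cK_{\rm size}}$ elements.*

(b) *A randomized classical algorithm that estimates $E_0$ within $\epsilon$, with probability $2/3$ on every instance, needs $s^{cK_{\rm find}}$ queries. If it must instead output an $\epsilon$-accurate set, the same bound holds for its number of queries plus its output size.*

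(c) *If $\Delta=0$, the bound $s^{cK_{\rm find}}$ on queries plus output size also holds for quantum algorithms that output an $\epsilon$-accurate set with probability $2/3$.*

For $\Delta=0$ we have $K_{\rm size}\le K_{\rm find}$. The two theorems therefore fix the worst-case cost of finding an $\epsilon$-accurate set, up to polynomial factors:

| Promise | Classical | Quantum |
|---|---|---|
| Inverse-polynomial gap | $s^{\Theta(K_{\rm find}+K_{\rm size})}$ | $s^{\Theta(K_{\rm size})}$, attained by SKQD with completion |
| No gap | $s^{\Theta(K_{\rm find})}$ | $s^{\Theta(K_{\rm find})}$ |

We note three consequences.

*Thresholds for polynomial time.* Let $s=n^{\Theta(1)}$, $\Delta\le\epsilon$ and $\tau\le w$, and let $L$, $|S_0|$, $1/w$ and $1/\Delta$ be polynomially bounded. Then

$$
K_{\rm find}=\Theta\big(\sqrt{\tau/(w\epsilon)}\big),\qquad K_{\rm size}=\Theta\big(\sqrt{\tau/\epsilon}\big).
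$$

Classical polynomial time is possible exactly when $\epsilon=\Omega(\tau/w)$, and quantum polynomial time exactly when $\epsilon=\Omega(\tau)$. (If a hard instance would need more than $n$ qubits, apply Theorem 2 with a larger $\epsilon$.) So the condition on $\tau$ found for the truncated power method in [6] is necessary for every classical query algorithm.

*Advantage with a tail far below the overlap.* Take $s=n$, $w=n^{-1}$ and $\tau=\epsilon=\Delta=n^{-3}$. SKQD with completion runs in polynomial time. Classical algorithms need $n^{\Omega(\sqrt n)}$ queries, although $\tau/w=n^{-2}$.

*Limits on advantage.* We always have $K_{\rm find}\le w^{-1/2}K_{\rm size}$. We also have $K_{\rm find}\le K_{\rm size}$ whenever $\epsilon\le w\Delta$. The two worst-case costs are thus polynomially related if the overlap is constant, or if the target error is at most $w\Delta$.

## III. Discussion

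These results identify what the quantum processor contributes to SKQD. It turns a reference state of weight $w$ into a seed of constant weight. From there, classical processing is optimal in the worst case, up to a constant in the exponent.

The lower bounds concern sparse Hamiltonians given by queries. For explicit local Hamiltonians, the conditional hardness results of [6] are complementary, and we do not prove matching exponents. Parts (a) and (c) of Theorem 2 concern methods that output bitstrings, so they do not restrict phase estimation. The constants in our exponents are not matched. We report no numerical or hardware results, and we do not treat hardware noise.

## IV. Methods

### A. Convergence proof

The main step is a selection lemma. Suppose a trial vector has small $\ell_1$ norm, weight $\omega$ on the seed, and excess energy at most $\omega\epsilon/8$. Then greedy selection finds an $\epsilon$-accurate set without knowing that vector.

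The lemma depends on the *energy* of the trial vector, whereas the tail-based bounds of [6,11] depend on its distance from the ground state. This lets us apply a polynomial filter to the truncated ground state. The filter lowers the energy of the tail without having to shrink its weight.

Greedy selection by residuals is an old idea, used in selected configuration interaction [13], matching pursuit [14] and local graph partitioning [15]. The filter is the standard Chebyshev filter. Our sampling lemma is a variant of the arguments in [3,6].

### B. Lower-bound constructions

All three lower bounds use a biased clock Hamiltonian. Such clocks appear in [16], and in [6] for SKQD. We attach the initial bitstring to the clock by a weak link and tune the link and the bias together. This makes the clock length proportional to $K_{\rm find}$ or $K_{\rm size}$ while respecting the promised tail, overlap and gap.

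Splitting Hadamard transforms into sparse clock steps follows Montanaro and Shao [17]. The classically hard circuit adapts the bent functions with a hidden linear map of Girish and Servedio [18]; see also [19].

We use two published results.

- For every $m$, there is an 8-regular multigraph on $m^2$ vertices whose second adjacency eigenvalue is at most $5\sqrt2$ [20, Theorem 8.2].
- Finding one marked item among $N$ with probability $2/3$ takes $\Omega(\sqrt N)$ quantum queries [21].

# Supplementary Information

## S1. Proofs for Theorem 1

Write $\mathcal E(v)=\langle v|(H-E_0)|v\rangle$ for any vector $v$, normalized or not, and write $w(S)=\|P_S\phi_0\|^2$.

### Selection

The procedure **Select**$(S_0,\omega,\ell,\epsilon)$ sets $\mu=\omega\epsilon/8$ and tries the shifts $z=0,\mu,2\mu,\ldots$ in order. For each shift it starts from $S=S_0$ and repeats the following.

1. If $E_S\le z+\epsilon$, return $S$.
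2. Compute $G=(H_S-z)^{-1}$ on the span of $S$, and the residual $R=(1-P_S)HGP_{S_0}$.
3. If some row $y$ of $R$ has Euclidean norm greater than $\sqrt\omega/(2\ell)$, add $y$ to $S$. Otherwise move to the next shift.

**Lemma 1** (Selection matches a trial vector). *Let $0<\omega,\epsilon\le1$ and $\ell\ge1$. Select returns a set $S\supseteq S_0$ in time ${\rm poly}(n,s,|S_0|,\ell,1/\omega,1/\epsilon)$. This set is $\epsilon$-accurate if some vector $v$ satisfies*

$$
\|v\|\le1,\qquad \|v\|_1\le\ell,\qquad \|P_{S_0}v\|^2\ge\omega,\qquad \mathcal E(v)\le\omega\epsilon/8 .
$$

*Proof.* Fix $z$ and let $\Phi={\rm tr}(P_{S_0}G)$. While $E_S>z+\epsilon$, we have $0<\Phi<|S_0|/\epsilon$.

Suppose $y$ is added and the enlarged set still has lowest energy above $z+\epsilon$. The block inversion formula shows that $\Phi$ increases by $\|\langle y|R\|^2/c_y$. Here

$$
c_y=H_{yy}-z-\langle y|HGH|y\rangle\in(0,1]
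$$

is the Schur complement. Each such addition therefore raises $\Phi$ by more than $\omega/(4\ell^2)$. Hence each shift adds at most $1+4\ell^2|S_0|/(\omega\epsilon)$ strings.

The matrix $R$ has at most $s|S|$ nonzero rows, and step 1 is a test of positive definiteness. The procedure returns at the latest when $z\ge1-\epsilon$. This proves the time bound.

Now consider the shift with $E_0-\mu<z\le E_0$. Suppose the procedure reaches this shift and abandons it at a set $S$. Put $u=P_{S_0}v/\|P_{S_0}v\|$ and $x=Gu$. Then $(H-z)x=u+Ru$, and every entry of $Ru$ has modulus at most $\sqrt\omega/(2\ell)$. Therefore

$$
|\langle v|(H-z)|x\rangle|\ge\|P_{S_0}v\|-\|v\|_1\|Ru\|_\infty\ge\sqrt\omega/2 .
$$

Since $H-z\ge0$, the Cauchy–Schwarz inequality gives

$$
\frac\omega4\le\langle v|(H-z)|v\rangle\,\langle x|(H-z)|x\rangle
\le(\mathcal E(v)+\mu)\,\langle u|G|u\rangle<\frac{\omega\epsilon}{4}\cdot\frac1\epsilon ,
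$$

a contradiction. So the procedure returns at this shift or an earlier one, and then $E_S\le z+\epsilon\le E_0+\epsilon$. ∎

### Polynomial filters

Let $N^k(S)$ be the set of strings within distance $k$ of $S$ in the graph of nonzero entries of $H$. It has at most $(s+1)^k|S|$ elements. A polynomial in $H$ of degree $k$ maps vectors supported on $S$ to vectors supported on $N^k(S)$.

Define the degree-$k$ polynomial $p_k$ by

$$
p_k(\sin^2\vartheta)=\frac{\sin((2k+1)\vartheta)}{(2k+1)\sin\vartheta}.
$$

For $0\le x\le1$, it satisfies

$$
p_k(0)=1,\qquad |p_k(x)|\le1,\qquad x\,p_k(x)^2\le(2k+1)^{-2}. \tag{S1}
$$

**Lemma 2** (Expansion raises the weight or lowers the energy). *Let $0<a\le1$, $k=\lceil a^{-1/2}\rceil$ and $S'=N^k(S)$, where $w(S)>0$. Either $S'$ is $a$-accurate or $w(S')\ge4w(S)$.*

*Proof.* Let $u=P_S\phi_0/\sqrt{w(S)}$ and $v=p_k(H-E_0)u$. The vector $v$ is supported on $S'$. By (S1), $\langle\phi_0|v\rangle=\sqrt{w(S)}$ and $\mathcal E(v)\le a/4$.

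If $S'$ is not $a$-accurate, then $a\|v\|^2<\mathcal E(v)$, so $\|v\|^2<1/4$. It follows that

$$
w(S)=|\langle\phi_0|P_{S'}|v\rangle|^2\le w(S')/4. \qquad ∎
$$

**Lemma 3** (Filtered trial vectors). *For every $\delta>0$ there is a vector $v$ with*

$$
\|v\|\le1,\qquad\|v-\phi_0\|\le\sqrt\tau,\qquad\mathcal E(v)\le\delta,\qquad\|v\|_1^2\le L(s+1)^k,
$$

*where $k=\lceil\sqrt{\tau/\delta}\rceil$. If $\tau\Delta>\delta$, one may instead take $k=\lceil\Delta^{-1/2}\rceil\lceil\log_4(\tau\Delta/\delta)\rceil$.*

*Proof.* Let $p$ have degree $k$, with $p(0)=1$ and $|p|\le1$ on $[0,1]$. Set

$$
v=p(H-E_0)P_B\phi_0=\phi_0-p(H-E_0)(1-P_B)\phi_0 .
$$

The first expression gives $\|v\|\le1$ and shows that $v$ is supported on $N^k(B)$. This bounds $\|v\|_1$.

The second expression gives $\|v-\phi_0\|\le\sqrt\tau$. Since $(H-E_0)\phi_0=0$, it also gives

$$
\mathcal E(v)\le\tau\max_j\,(E_j-E_0)\,p(E_j-E_0)^2 .
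$$

Taking $p=p_k$ proves the first claim.

For the second claim, put $k_0=\lceil\Delta^{-1/2}\rceil$ and take $p=p_{k_0}^{\,J}$ with $J=\lceil\log_4(\tau\Delta/\delta)\rceil$. On $[\Delta,1]$, Eq. (S1) gives $xp_{k_0}(x)^2\le\Delta/4$ and hence $p_{k_0}(x)^2\le1/4$. Thus $\mathcal E(v)\le\tau\Delta4^{-J}\le\delta$. ∎

### Sampling

**Lemma 4** (Krylov samples give a seed of constant weight). *Under the assumptions of Theorem 1(b), the $M$ shots can be allocated so that $w(S_0)\ge1/2$ with probability at least $1-\eta$.*

*Proof.* Let $d_0=\lceil2/\Delta\rceil$ and $J=\lceil\log_2(8/\sqrt w)\rceil$. For each shot, draw $k$ as a sum of $J$ independent uniform elements of $\{0,\ldots,d_0-1\}$. Thus $k<d:=Jd_0$.

For $\Delta\le x\le1$,

$$
\Big|\frac1{d_0}\sum_{j<d_0}e^{-i\pi jx}\Big|\le\frac1{d_0\sin(\pi x/2)}\le\frac12 .
$$

Writing $\gamma=\langle\phi_0|\psi_0\rangle$, we obtain

$$
\mathbb E_k[e^{i\pi kE_0}\psi_k]=\gamma\phi_0+\xi,\qquad \|\xi\|\le2^{-J}\le|\gamma|/8.
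$$

By Jensen's inequality, a shot returns $y$ with probability at least $|\gamma\phi_0(y)+\xi(y)|^2$.

Discard three groups of strings:

- those outside $B$, of ground-state weight at most $1/8$;
- those in $B$ with $|\phi_0(y)|^2<1/(16L)$, of weight at most $1/16$;
- those with $|\xi(y)|>|\gamma\phi_0(y)|/2$, of weight at most $4\|\xi\|^2/|\gamma|^2\le1/16$.

The remaining strings have weight at least $3/4$. Each appears with probability at least $w/(64L)$ per shot, so it is missed with probability at most $\eta/4$. By Markov's inequality, the missed weight among them exceeds $1/4$ with probability at most $\eta$. ∎

If each Krylov state is prepared with trace-distance error $\eta/M$, the failure probability increases by at most $\eta$. Sparse Hamiltonian simulation achieves this at polynomial cost [22].

### Proof of Theorem 1

The completion has two stages.

*First stage.* Put $a=\max\{\epsilon,\Delta/2\}$, so that $g/2\le a\le g$, and put $w_1=\max\{w,4\tau\}$.

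Apply the expansion of Lemma 2 to $S_0$ a total of $\lceil\log_4(w_1/w)\rceil$ times, obtaining $S_1$. This number is zero unless $\tau/w>1/4$, so the total expansion depth is $O(K_{\rm find})$. Either $S_1$ is $a$-accurate or $w(S_1)\ge w_1$.

Take $v$ from Lemma 3 with $\delta=w_1a/32$. Since $\sqrt{\tau/w_1}=\min\{1/2,\sqrt{\tau/w}\}$, its degree is

$$
k=\big\lceil\sqrt{32\tau/(w_1a)}\big\rceil=O(1+K_{\rm find}).
$$

If $w(S_1)\ge w_1$, then

$$
\|P_{S_1}v\|\ge\sqrt{w_1}-\sqrt\tau\ge\sqrt{w_1}/2 .
$$

Run Select$(S_1,w_1/4,\sqrt{L(s+1)^k},a)$. Its output $S_2$ contains $S_1$, so by Lemma 1 it is $a$-accurate in both cases. If $\Delta\le2\epsilon$, we are done.

*Second stage.* Otherwise $g=\Delta$ and $a=\Delta/2$. By the gap assumption, the lowest eigenvector of $H_{S_2}$ has squared overlap at least $1/2$ with $\phi_0$. Hence $w(S_2)\ge1/2$.

Take $v$ from Lemma 3 with $\delta=\epsilon/64$. Use the first choice of degree if $\tau\Delta\le\epsilon$, and the second choice otherwise. In both cases $k=O(1+K_{\rm size})$. Moreover,

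$$
\|P_{S_2}v\|^2\ge\big(\sqrt{1/2}-\sqrt{1/8}\big)^2=1/8 .
$$

By Lemma 1, Select$(S_2,1/8,\sqrt{L(s+1)^k},\epsilon)$ returns an $\epsilon$-accurate set.

Neither stage uses $B$, $E_0$ or the trial vectors. The time bounds of Lemma 1 now give part (a).

For part (b), Lemma 4 supplies a seed of weight at least $1/2$. Apply part (a) with $w=1/2$, for which $K_{\rm find}\le\sqrt2K_{\rm size}$. ∎

## S2. Proofs for Theorem 2

### The clock Hamiltonian

Let $b$ be the largest even integer with $2^{b+1}+10\le s$, so that $b\ge2$ and $b=\Theta(\log s)$. Set $\rho=\tau g/\epsilon$ in part (a), and $\rho=\tau/w$ in parts (b) and (c). In each case the exponent is $K=g^{-1/2}\ln(1+\sqrt\rho)$. Define

$$
C=64,\qquad r=\min\{1,\rho\},\qquad \kappa^2=\frac{384\,Cg}{r},\qquad
T=\Big\lfloor\frac{\ln(4\rho/r)}{4\kappa}\Big\rfloor . \tag{S2}
$$

If $\rho\ge1$, then $g/r=g\le c$. If $\rho<1$, then $g/r\le K^{-2}\le c^2$. Also $\sqrt r\ln(4\rho/r)=\Theta(\ln(1+\sqrt\rho))$ in both cases. For small enough $c$ we therefore have

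$$
\kappa\le1/2,\qquad T\ge8,\qquad T=\Theta(K).
$$

The basis contains a root $o$ and layers $X_1,\ldots,X_T$, whose elements are labelled $(t,y)$. Write $\psi_t$ for the part of a vector $\psi$ in layer $t$. Within this section, put $\psi_0=h\psi_o\in\mathbb C$, where $0<h\le1$.

Let $V_t$ be isometries from layer $t-1$ to layer $t$, with layer $0$ one-dimensional. Each has at most $2^b$ nonzero entries per row and column. For $0<\theta\le2$, define

$$
Q(\psi)=\sum_{t=1}^T\|\psi_t-\theta V_t\psi_{t-1}\|^2 .
$$

The matrix of this quadratic form is $(2^{b+1}+1)$-sparse and has norm at most $9$. Its kernel is spanned by the history vector $\chi$, given by

$$
\chi_o=1,\qquad \chi_t=h\theta^tV_t\cdots V_1 .
$$

Each Hamiltonian below is a specified form divided by $C$. Unused bitstrings are decoupled and have energy $1$. All labels fit in $O(bT)=O(K\log s)$ qubits.

The *tree* is the choice $X_t=\{0,1\}^{bt}$ with $V_t|y\rangle=|y\rangle|+\rangle^{\otimes b}$. For the tree, $\chi_T$ is uniform over $2^{bT}$ strings.

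**Lemma 5** (Energy cost of an absorbing end). *Let $\theta=1+\kappa$ and $h^2=r\kappa/8$. Then $Z:=\sum_{t=1}^T\|\chi_t\|^2\le\rho$. Moreover, every $\psi$ supported on the root and the layers satisfies*

$$
\big(Q(\psi)+\|\psi_T\|^2\big)/C\ge8g\|\psi\|^2 .
$$

*Proof.* First,

$$
Z\le\frac{h^2\theta^{2T+2}}{\theta^2-1}\le\frac r4e^{2\kappa T}\le\rho .
$$

Next, let $d_t=\|\psi_t-\theta V_t\psi_{t-1}\|$ for $1\le t\le T$, and let $d_{T+1}=\theta\|\psi_T\|$. Put $D=\sum_td_t^2$, so that $D\le4(Q(\psi)+\|\psi_T\|^2)$. Since each $V_t$ is an isometry, backward induction gives

$$
\|\psi_t\|\le\sum_{j=1}^{T+1-t}\theta^{-j}d_{t+j}\qquad(0\le t\le T).
$$

Young's convolution inequality yields $\sum_{t\ge1}\|\psi_t\|^2\le D/\kappa^2$. Cauchy–Schwarz at $t=0$ yields $h^2|\psi_o|^2\le D/(2\kappa)$. As $h^2\le\kappa$,

$$
\|\psi\|^2\le\frac{3D}{2\kappa h^2}\le\frac{6}{\kappa h^2}\big(Q(\psi)+\|\psi_T\|^2\big).
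$$

Finally, $\kappa h^2/6=8Cg$ by (S2). ∎

### A circuit with a hidden output

Choose the following independently and uniformly: a matrix $A\in GL_{2m}(\mathbb F_2)$, vectors $a\in\mathbb F_2^m$ and $\sigma\in\mathbb F_2^{2m}$, and a function $\varphi:\mathbb F_2^m\to\mathbb F_2$. For $y\in\mathbb F_2^{2m}$, write $Ay=(u,v)$ and $(A^{-1})^{\mathsf T}y=(u',v')$. Define

$$
f(y)=u\cdot(v+a)+\varphi(v),\qquad
f'(y)=(u'+a)\cdot v'+\varphi(u'+a)+\sigma\cdot y .
$$

Let $F$ and $F'$ be the diagonal matrices with entries $(-1)^{f}$ and $(-1)^{f'}$. Let $\mathsf H$ be the Hadamard transform on $2m$ qubits.

**Lemma 6.** (i) *$\mathsf HF'\mathsf HF\mathsf H|0\rangle=|\sigma\rangle$.*

(ii) *Suppose a classical algorithm makes $q$ calls, each evaluating $f$, evaluating $f'$, or testing whether a string equals $\sigma$. If all tests are instead answered "no", its output distribution changes by at most $2q^22^{-m}$ in total variation distance.*

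*Proof.* (i) The amplitude of $\mathsf HF\mathsf H|0\rangle$ at a string $y$ with $(A^{-1})^{\mathsf T}y=(u',v')$ is

$$
2^{-2m}\sum_{u,v}(-1)^{u\cdot(v+a+u')+\varphi(v)+v\cdot v'}
=2^{-m}(-1)^{\varphi(u'+a)+(u'+a)\cdot v'} .
$$

Applying $F'$ leaves $2^{-m}(-1)^{\sigma\cdot y}$, and the final transform gives $|\sigma\rangle$.

(ii) Fix the algorithm's random coins, and assume that it never repeats a call. Consider an ideal experiment in which evaluations return independent fair bits and tests return "no". Its transcript is independent of $(A,a,\sigma)$.

Call a transcript *bad* for $(A,a,\sigma)$ if it tests $\sigma$, or if two of its evaluations use the same argument of $\varphi$. Fix a transcript.

- Two evaluations of $f$ collide with probability $(2^m-1)/(2^{2m}-1)\le2^{-m}$ over $A$. The same holds for $f'$.
- An evaluation of $f$ and one of $f'$ collide with probability $2^{-m}$ over $a$.
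- A test hits $\sigma$ with probability $2^{-2m}$.

So the ideal transcript is bad with probability at most $q^22^{-m}$.

For fixed $(A,a,\sigma)$, a transcript that is not bad involves distinct values of the random function $\varphi$. It therefore has the same probability in the ideal experiment as in either real one. Both real experiments are thus within $q^22^{-m}$ of the ideal one. ∎

### Proof of Theorem 2(a)

Use the tree with $\theta=1-\kappa$ and $h^2=\tau\kappa$. Let $H=Q/C$ and $S_0=B=\{o\}$.

The ground state is proportional to $\chi$ and has energy $0$. Since

$$
\sum_{t\ge1}\|\chi_t\|^2\le\frac{h^2}{1-\theta^2}\le\tau,
$$

its tail weight is at most $\tau$, and its root weight is at least $7/8\ge w$.

If $\psi_o=0$, the triangle inequality gives $\sqrt{Q(\psi)}\ge(1-\theta)\|\psi\|$. By Cauchy interlacing, $E_1\ge\kappa^2/C\ge4g$. This is therefore a valid instance.

Suppose a unit vector $\psi$ has energy at most $\epsilon$ and at most $2^{bT}/2$ nonzero entries. We may assume it vanishes on unused strings, since removing that part and renormalizing lowers the energy. The gap gives $|\langle\phi_0|\psi\rangle|^2\ge3/4$, and so

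$$
|\psi_o|\ge\sqrt{3/4}-\sqrt\tau\ge1/2 .
$$

Telescoping gives

$$
\psi_T-\psi_o\chi_T=\sum_{t=1}^T\theta^{T-t}V_T\cdots V_{t+1}\big(\psi_t-\theta V_t\psi_{t-1}\big).
$$

By Cauchy–Schwarz, the right side has squared norm at most $Q(\psi)/(1-\theta^2)\le C\epsilon/\kappa$.

On the left side, $\chi_T$ is uniform and $\psi_T$ vanishes on at least half of the layer. Its squared norm is therefore at least $h^2\theta^{2T}/8$.

Comparing the two sides, and using $\theta\ge e^{-2\kappa}$ and (S2), we get

$$
C\epsilon\ge\frac{\tau\kappa^2e^{-4\kappa T}}{8}\ge\frac{\tau\kappa^2r}{32\rho}=12\,C\epsilon ,
$$

a contradiction. Every $\epsilon$-accurate set thus has more than $2^{bT}/2=s^{\Omega(K_{\rm size})}$ elements. ∎

### Proof of Theorem 2(b)

Use $\theta$ and $h$ from Lemma 5. Put $j=\lfloor(T-2)/6\rfloor$ and $m=bj$, and let every layer be $\mathbb F_2^{2m}$.

Split each transform $\mathsf H$ in Lemma 6(i) into $2j$ steps acting on $b$ qubits each. Together with $F$ and $F'$, this gives $6j+2$ steps. Pad with identities to obtain $V_1,\ldots,V_T$, where $V_1$ is applied to $|0\rangle$. Then $\chi_T=h\theta^T|\sigma\rangle$.

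Add an exit string $*=(T+1,\sigma)$ and define

$$
\chi_*=\sqrt{1/w-1-Z},\qquad h'=\langle\sigma|\chi_T\rangle/\chi_* . \tag{S3}
$$

Since $Z\le\tau/w\le1/(8w)$ and $w\le1/2$, we have $\chi_*^2\ge3/(8w)>\|\chi_T\|^2$. Hence $0<h'<1$. This number does not depend on the random choices.

Consider the two Hamiltonians

$$
H_{\rm yes}=\frac{Q(\psi)+\big\|\psi_T-h'\psi_*|\sigma\rangle\big\|^2}{C},\qquad
H_{\rm no}=\frac{Q(\psi)+\|\psi_T\|^2}{C}.
$$

In $H_{\rm no}$, the string $*$ is unused. Add to both a decoupled string $o'$ of energy $4g$, and let $S_0=\{o,o'\}$. Both matrices are $s$-sparse and lie between $0$ and $1$.

We check that both are valid instances.

- By Lemma 5, $H_{\rm no}$ has ground state $|o'\rangle$, energy $4g$, and gap at least $4g$.
- $H_{\rm yes}$ annihilates the unit vector $\phi_0=\sqrt w\,(\chi+\chi_*|*\rangle)$. This vector has root weight $w$, and weight $wZ\le\tau$ outside $B=\{o,*\}$. Deleting the row and column of $*$ leaves a matrix bounded below by $4g$. By interlacing, the gap is at least $4g$.

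The two ground energies differ by $4g\ge4\epsilon$, so an estimate within $\epsilon$ distinguishes the two cases.

A query to $H_{\rm yes}$ can be answered with at most one call of the kind in Lemma 6(ii). Rows adjacent to a phase step need one value of $f$ or $f'$. Rows $(T,y)$ and $(T+1,y)$ need one test of $y=\sigma$. All other rows are known. Answering every test with "no" produces $H_{\rm no}$.

Success probability $2/3$ therefore requires $2q^22^{-m}\ge1/3$, that is,

$$
q\ge2^{m/2}/3=s^{\Omega(K_{\rm find})}.
$$

An algorithm that outputs an $\epsilon$-accurate set $S$ can compute $E_S$ with $|S|$ further queries. This gives the second claim. ∎

### Proof of Theorem 2(c)

Use the tree, with $\theta$ and $h$ from Lemma 5. Since $b$ is even, the last layer has a square number $N=2^{bT}$ of strings. Let $\mathsf A$ be the adjacency matrix of the expander quoted in the Methods on this layer, and put $\Lambda=18(1-\mathsf A/8)$.

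Then $0\le\Lambda\le36$ and $\Lambda\chi_T=0$. On the orthogonal complement of the uniform vector, $\Lambda\ge18(1-5\sqrt2/8)\ge2$. A vector supported on at most $N/2$ strings has at least half of its squared norm in that complement. Such a vector satisfies

$$
\langle\psi_T|\Lambda|\psi_T\rangle\ge\|\psi_T\|^2. \tag{S4}
$$

Choose an unknown $\sigma\in X_T$. Add the string $*=(T+1,\sigma)$, and define $\chi_*$ and $h'$ by (S3). Again $0<h'<1$, and $h'$ does not depend on $\sigma$. Let $S_0=\{o\}$ and

$$
H=\frac{Q(\psi)+\langle\psi_T|\Lambda|\psi_T\rangle+|\langle\sigma|\psi_T\rangle-h'\psi_*|^2}{C}.
$$

This matrix is $s$-sparse and lies between $0$ and $1$. Its kernel is spanned by $\sqrt w\,(\chi+\chi_*|*\rangle)$. As before, this state has root weight $w$ and weight at most $\tau$ outside $\{o,*\}$. So we have a valid instance with $\Delta=0$ and a unique ground state.

If $|S|\le N/2$ and $*\notin S$, then (S4) and Lemma 5 give $E_S\ge8g>\epsilon$. Every $\epsilon$-accurate set of size at most $N/2$ therefore contains $*$.

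Only the rows $(T,\sigma)$ and $(T+1,\sigma)$ depend on $\sigma$. A quantum query to $H$ can thus be simulated with two queries to the indicator function of $\sigma$.

Suppose an algorithm's queries plus output size total at most $q\le N/2$. Simulating it and testing each output string finds $\sigma$ with probability at least $2/3$, using at most $3q$ indicator queries. By [21],

$$
q=\Omega(\sqrt N)=s^{\Omega(K_{\rm find})}. \qquad ∎
$$
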